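\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ld}{\lambda}

\title[A factorization of the raising operators]
{A factorization of the Kirillov--Noumi raising operators
for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The aim of this note is to give a short proof of the theorem of
A.N.~Kirillov and M.~Noumi \cite{KN1} on raising operators for Macdonald
polynomials. We observe that the generating function of their operators is
Macdonald's own $q$-difference operator, multiplied on each side by a
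function. The theorem then follows by counting the zeros of a polynomial in
one variable.

\medskip
Let $J_\ld(x;q,t)$ be the integral form of the Macdonald polynomial
$P_\ld(x;q,t)$ in $x=(x_1,\dots,x_n)$. For a subset $I$ of
$[1,n]=\{1,\dots,n\}$, put $x_I=\prod_{i\in I}x_i$, and let $T_I$ be the
operator that replaces $x_i$ by $qx_i$ for all $i\in I$. The operators of
Kirillov and Noumi are
\begin{equation}
\begin{aligned}
K^+_m&=\sum_{|J|=m}x_J\sum_{I\subset J}
 (-t^{m-n+1})^{|I|}\,t^{\binom{|I|}{2}}
 \prod_{\substack{i\in I\\ j\notin I}}\frac{tx_i-x_j}{x_i-x_j}\;T_I,\\
K^-_m&=\sum_{|J|=m}x_J\sum_{I\subset J}
 (-t)^{m-|I|}\,t^{\binom{m-|I|}{2}}
 \prod_{\substack{i\in I\\ j\notin I}}\frac{x_i-tx_j}{x_i-x_j}\;T_{I^c},
\end{aligned}
\tag{1}
\end{equation}
where subsets and complements are taken in $[1,n]$.

\begin{thmA}[\cite{KN1}]
Let $0\le m\le n$, and let $\ld$ be a partition with at most $m$ parts. Then
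\[
K^+_mJ_\ld(x;q,t)=K^-_mJ_\ld(x;q,t)=J_{\ld+(1^m)}(x;q,t).
\]
\end{thmA}

\noindent
(See Theorem 2.1.) Its principal application is the following.

\begin{thmB}[\cite{KN1}]
All double Kostka coefficients $K_{\ld,\mu}(q,t)$ belong to $\Z[q,t]$.
\end{thmB}

\noindent
(See Theorem 2.3.)

To prove Theorem A, we replace the constant $t^{m-n+1}$ in $K^+_m$ by a
parameter $u$ and call the result $K_m(u)$. If $D(u)$ denotes Macdonald's
operator and $F(z)=\prod_j(-z/x_j;q)_\infty$, then
\begin{equation}
\sum_{m=0}^n z^{n-m}K_m(u)=F(z)\;x_1\cdots x_n\,D(u)\;F(qz)^{-1}.
\tag{2}
\end{equation}
This identity holds separately for each shift $T_I$, and takes two lines to
check. By the Pieri rule, the two outer factors cannot lengthen any row of
$\ld$. The middle factor lengthens every row by one, and its coefficient
has one linear factor in $u$ for each row. So the coefficient of $P_\mu$ in
$K_m(u)P_\ld$ has a known zero for each row in which $\mu$ is longer than
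$\ld$. Since its degree in $u$ is at most $m$, these zeros and its value at
$u=0$ determine it. We obtain in this way the action of $K_m(u)$ on
\emph{every} $P_\ld$ (Theorem 4.1), and Theorem A for $K_m^+$ is a special
case.

\medskip
Section 1 lists the facts that we take from Macdonald's book \cite{Ma}.
In Section 2 we state the main theorem and deduce Theorem B from it.
Formula (2) is proved in Section 3, and Theorem A in Section 4.
Section 5 applies the same method to lowering operators.

\medskip
{\footnotesize
\emph{Notes}: The proof in \cite{KN1} uses the Cauchy identity and the
explicit norms of the $P_\ld$ to turn Theorem A into an identity of rational
functions in $n+m$ variables. That identity does not involve $q$, and is
verified at $q=t$ by a computation with determinants and Schur functions.
Garsia and Zabrocki \cite{GZ} use the same reduction, at $q=0$, for a short
proof of Theorem B; they also survey the other proofs of that theorem.
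Proofs of Theorem A through affine Hecke algebras are given in
\cite{KN2,LV3}.

The work closest to ours is that of Lapointe and Vinet \cite{LV1,LV2}.
They note that $D(q^{-1}t^{m-n+1})\,e_m$ is a raising operator up to a
scalar, because a zero of the eigenvalue of $D(u)$ removes the unwanted
terms of the Pieri rule. We borrow this idea. The scalar obstructs
integrality, and the main work in \cite{LV2} is to pass from this operator
to $K^+_m$ (written there in another form). This is done through an
intermediate operator, a summation formula of Garsia and Tesler, a
${}_1\phi_1$ summation, and the expansion of $J_\ld$ in two sets of
variables. With formula (2), none of these is needed, and neither is the
Cauchy identity or any specialization of $q$. From the Pieri rule we use
only which terms may occur. This is less than either proof requires; the
norms used in \cite{KN1} are themselves obtained in \cite{Ma} from the
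explicit Pieri coefficients.

Theorem 4.1 is, in other notation, Conjecture 8 of \cite{LV1}, where it is
also explained why it implies the raising property. We claim no priority
for its statement. For related identities in infinitely many variables,
involving multiplication by $q$-exponential products, see \cite{GM,BD}.
The duality between $K^+_m$ and $K^-_m$ and the deduction of Theorem B are
due to Kirillov and Noumi, and are proved again here for completeness. The
contribution of this note is the argument based on (2).
\par}

\section{Macdonald's operator and the Pieri rule}

In this section we fix notation and recall some standard facts from
\cite{Ma}, Chapter VI. Let $\K=\Q(q,t)$ and $W=\mathfrak S_n$, and let $e_r$
be the $r$-th elementary symmetric polynomial in $x$. We write
$(1^J)\in\Z^n$ for the indicator vector of $J\subset[1,n]$, and $(1^m)$ for
that of $[1,m]$. Macdonald's operator is
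\begin{equation}\label{D}
D(u)=\sum_{I\subset[1,n]}(-u)^{|I|}A_I\,T_I,\qquad
A_I=t^{\binom{|I|}{2}}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}.
\end{equation}
The polynomials $P_\ld$, for partitions $\ld$ of length $\ell(\ld)\le n$,
form a basis of $\K[x]^W$. Each is homogeneous, with lexicographically
leading term $x^\ld$. By \cite{Ma}, (VI.4.15), (VI.4.17) and (VI.4.14),
\begin{gather}
D(u)P_\ld=\prod_{i=1}^n(1-uq^{\ld_i}t^{n-i})\,P_\ld,\label{eigen}\\
e_nP_\ld=P_{\ld+(1^n)},\label{shift}\\
P_\ld(x;q^{-1},t^{-1})=P_\ld(x;q,t).\label{invert}
\end{gather}
The Pieri rule (\cite{Ma}, (VI.6.24)) says that
\begin{equation}\label{pieri}
e_rP_\ld=\sum_{|J|=r}\psi_{\ld,J}\,P_{\ld+(1^J)}
\qquad(\psi_{\ld,J}\in\K),
\end{equation}
the sum being over those $J$ for which $\ld+(1^J)$ is weakly decreasing.
Comparing leading terms gives $\psi_{\ld,[1,r]}=1$. No other value of
$\psi_{\ld,J}$ is needed for Theorems A and B.

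The integral form is $J_\ld=c_\ld P_\ld$, where
$c_\ld=\prod_{(i,j)\in\ld}(1-q^{\ld_i-j}t^{\ld'_j-i+1})$ and $\ld'$ is the
conjugate partition. If $\ell(\ld)\le m$, adding a column of height $m$ at
the left of $\ld$ does not change the factors of the old squares. Hence
\begin{equation}\label{c}
c_{\ld+(1^m)}=c_\ld\prod_{i=1}^m(1-q^{\ld_i}t^{m-i+1}).
\end{equation}

It will be important to allow negative parts. Call $\ld\in\Z^n$
\emph{dominant} if $\ld_1\ge\dots\ge\ld_n$, and for such $\ld$ put
$P_\ld=e_n^{-N}P_{\ld+N(1^n)}$ with $N$ large. By \eqref{shift} this does not
depend on $N$. These $P_\ld$ form a basis of the ring $\K[x^{\pm1}]^W$ of
symmetric Laurent polynomials, and $P_\ld$ is homogeneous of degree
$|\ld|=\sum_i\ld_i$. Since $D(u)e_n=e_nD(qu)$, formulas
\eqref{eigen}--\eqref{pieri} hold for all dominant $\ld$.
For $k\in[1,n]$ and $a\in\Z$, we set
\[
V_{k,a}=\operatorname{span}_\K\{P_\mu:\ \mu\text{ dominant},\ \mu_k\le a\}.
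\]

\begin{lemma}\label{stable}
The space $V_{k,a}$ is stable under multiplication by any symmetric
polynomial in $x_1^{-1},\dots,x_n^{-1}$.
\end{lemma}

\begin{proof}
The algebra of these polynomials is generated by the elements
$e_r(x^{-1})=e_n^{-1}e_{n-r}$. By \eqref{pieri} and \eqref{shift},
$e_n^{-1}e_{n-r}P_\mu$ is a linear combination of the $P_{\mu-(1^J)}$ with
$|J|=r$.
\end{proof}

\section{Raising operators and double Kostka coefficients}

The main theorem concerns the operators $K^\pm_m$ defined in (1).

\begin{theorem}\label{main}
If $0\le m\le n$ and $\ld$ is a partition with $\ell(\ld)\le m$, then
\[
K^+_mJ_\ld=K^-_mJ_\ld=J_{\ld+(1^m)}.
\]
\end{theorem}

We postpone the proof to Section 4, and first derive the consequences for
integrality, following \cite{KN1}. Building $\ld$ column by column, from the
right, we get
\begin{equation}\label{rodrigues}
J_\ld=K^-_{\ld'_1}K^-_{\ld'_2}\cdots K^-_{\ld'_s}(1),\qquad s=\ld_1.
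\end{equation}

\begin{theorem}\label{monomial}
For every partition $\ld$ with $\ell(\ld)\le n$, one has
$J_\ld\in\Z[q,t][x]^W$.
\end{theorem}

\begin{proof}
Let $\Delta=\prod_{i<j}(x_i-x_j)$. If $f\in\Z[q,t][x]^W$, then
$\Delta\,K^-_mf$ is an alternating polynomial over $\Z[q,t]$ by (1), and so
is divisible by $\Delta$ over that ring. Thus $K^-_m$ preserves
$\Z[q,t][x]^W$, and \eqref{rodrigues} applies.
\end{proof}

As $n$ is arbitrary, the coefficients of $J_\ld$ in the monomial symmetric
functions $m_\nu$ lie in $\Z[q,t]$ in infinitely many variables as well. In
that setting, let $\theta$ be the $\K$-algebra automorphism given on power
sums by $\theta(p_r)=p_r/(1-t^r)$. The big Schur functions are
$S_\ld(x;t)=\theta^{-1}(s_\ld)$, and the double Kostka coefficients are
defined by $J_\mu=\sum_\ld K_{\ld,\mu}(q,t)S_\ld(x;t)$.

\begin{theorem}\label{kostka}
For all partitions $\ld$ and $\mu$, one has $K_{\ld,\mu}(q,t)\in\Z[q,t]$.
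\end{theorem}

\begin{proof}
The map $\theta$ evaluates a symmetric function at the variables $t^kx_i$
($k\ge0$, $i\ge1$). Hence the Schur coefficients of $\theta(m_\nu)$ lie in
$\Q(t)\cap\Z[[t]]$. Since $\theta(J_\mu)=\sum_\ld K_{\ld,\mu}s_\ld$, Theorem
\ref{monomial} shows that the rational function $K_{\ld,\mu}$ is regular at
$q=t=0$, and that its Taylor series has integer coefficients and bounded
degree in $q$. By the duality $K_{\ld,\mu}(q,t)=K_{\ld',\mu'}(t,q)$
(\cite{Ma}, (VI.8.15)), the series has bounded degree in $t$ too.
\end{proof}

\section{A factorization formula}

In this section we express the operators
\begin{equation}\label{Ku}
K_m(u)=\sum_{|J|=m}x_J\sum_{I\subset J}(-u)^{|I|}A_I\,T_I
\qquad(0\le m\le n)
\end{equation}
in terms of $D(u)$. Note that $K_m(u)$ has degree at most $m$ in $u$, that
$K_m(0)$ is multiplication by $e_m$, and that $K^+_m=K_m(t^{m-n+1})$.

Let $\varphi(w)=(-w;q)_\infty$ be the unique series in $\K[[w]]$ with
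$\varphi(0)=1$ and $\varphi(w)=(1+w)\varphi(qw)$, and put
$F(z)=\prod_{j=1}^n\varphi(z/x_j)$.

\begin{proposition}\label{factor}
As formal power series in $z$ with operator coefficients,
\[
\sum_{m=0}^nz^{n-m}K_m(u)=F(z)\;e_nD(u)\;F(qz)^{-1}.
\]
\end{proposition}

\begin{proof}
On the left, the coefficient of $(-u)^{|I|}A_IT_I$ is
\[
\sum_{J\supset I}z^{n-|J|}x_J
=x_I\prod_{j\notin I}(x_j+z)=e_n\prod_{j\notin I}(1+z/x_j).
\]
For $i\in I$, the shift $T_I$ turns $\varphi(qz/x_i)$ into $\varphi(z/x_i)$.
So the coefficient on the right is
\[
e_n\frac{F(z)}{T_I(F(qz))}
=e_n\prod_{j\notin I}\frac{\varphi(z/x_j)}{\varphi(qz/x_j)}
=e_n\prod_{j\notin I}(1+z/x_j).\qedhere
\]
\end{proof}

Write $F(z)=\sum_{r\ge0}f_rz^r$ and $F(qz)^{-1}=\sum_{s\ge0}g_sz^s$. The
$f_r$ and $g_s$ are symmetric polynomials in $x_1^{-1},\dots,x_n^{-1}$, and
this is all that we need to know about them. Taking the coefficient of
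$z^{n-m}$ gives the finite sum
\begin{equation}\label{finite}
K_m(u)=\sum_{r+s=n-m}f_r\;e_nD(u)\;g_s.
\end{equation}
In particular, the coefficient of each power of $u$ in $K_m(u)$ preserves
$\K[x^{\pm1}]^W$.

\section{Proof of Theorem 2.1}

We first determine the action of $K_m(u)$ on an arbitrary Macdonald
polynomial.

\begin{theorem}\label{action}
For every dominant $\ld$ and $0\le m\le n$,
\begin{equation}\label{deformed}
K_m(u)P_\ld=\sum_{|J|=m}\psi_{\ld,J}
\prod_{j\in J}(1-uq^{\ld_j}t^{n-j})\;P_{\ld+(1^J)},
\end{equation}
the sum being over those $J$ for which $\ld+(1^J)$ is dominant.
\end{theorem}

\begin{proof}
For $k\in[1,n]$ put $u_k=q^{-\ld_k}t^{k-n}$; these are $n$ distinct elements
of $\K$. By \eqref{eigen} and \eqref{shift}, the operator $e_nD(u)$ maps
$V_{k,\ld_k}$ into $V_{k,\ld_k+1}$ for every $u\in\K$. For $u=u_k$ it maps
$V_{k,\ld_k}$ into itself, because $D(u_k)$ annihilates each $P_\mu$ with
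$\mu_k=\ld_k$. By \eqref{finite} and Lemma \ref{stable}, the operator
$K_m(u)$ has the same two properties. Thus
\begin{equation}\label{support}
K_m(u)P_\ld\in V_{k,\ld_k+1},\qquad K_m(u_k)P_\ld\in V_{k,\ld_k}
\qquad(1\le k\le n).
\end{equation}

Now write $K_m(u)P_\ld=\sum_\mu\kappa_\mu(u)P_\mu$. By \eqref{Ku}, only
$\mu$ with $|\mu|=|\ld|+m$ occur, and each $\kappa_\mu$ is a polynomial of
degree at most $m$. Suppose that $\kappa_\mu\ne0$. The first part of
\eqref{support} gives $\mu_k\le\ld_k+1$ for all $k$. If
$J=\{k:\mu_k=\ld_k+1\}$, the second part gives $\kappa_\mu(u_k)=0$ for all
$k\in J$. Therefore
\[
m=\sum_{k=1}^n(\mu_k-\ld_k)\le|J|\le\deg\kappa_\mu\le m.
\]
Equality holds throughout. It follows that $|J|=m$, that $\mu=\ld+(1^J)$, and
that $\kappa_\mu(u)=\kappa_\mu(0)\prod_{j\in J}(1-u/u_j)$. Finally
$\sum_\mu\kappa_\mu(0)P_\mu=e_mP_\ld$, so the constants $\kappa_\mu(0)$ are
the coefficients in \eqref{pieri}.
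\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ld$ be a partition with $\ell(\ld)\le m$, and set $u=t^{m-n+1}$ in
\eqref{deformed}. Any $J\ne[1,m]$ in the sum contains an index greater than
$m$. It then contains $m+1$, since $\ld_{m+1}=\dots=\ld_n=0$ and $\ld+(1^J)$
is dominant. The factor for $j=m+1$ is $1-ut^{n-m-1}=0$. Only $J=[1,m]$
remains, and
\begin{equation}\label{plus}
K^+_mP_\ld=\prod_{i=1}^m(1-q^{\ld_i}t^{m-i+1})\,P_{\ld+(1^m)}.
\end{equation}
By \eqref{c}, this says that $K^+_mJ_\ld=J_{\ld+(1^m)}$.

For $K^-_m$, let $\iota$ be the automorphism of $\K(x)$ that inverts $q$ and
$t$ and fixes $x$. Then $\iota T_I\iota=T_I^{-1}$, and for $|I|=r$
\[
\iota\bigl((-t^{m-n+1})^rA_I\bigr)
=(-1)^rt^{\binom r2-rm}\prod_{i\in I,\ j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\]
As $\binom{m+1}2+\binom r2-rm=(m-r)+\binom{m-r}2$, a termwise comparison in
(1) gives
\[
K^-_m=(-1)^mt^{\binom{m+1}2}\,(\iota K^+_m\iota)\,T_{[1,n]}.
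\]
We apply this to $P_\ld$, using $T_{[1,n]}P_\ld=q^{|\ld|}P_\ld$,
\eqref{invert} and \eqref{plus}:
\[
K^-_mP_\ld=(-1)^mt^{\binom{m+1}2}q^{|\ld|}
\prod_{i=1}^m(1-q^{-\ld_i}t^{-(m-i+1)})\,P_{\ld+(1^m)}.
\]
The scalar in front of the product is $\prod_{i=1}^m(-q^{\ld_i}t^{m-i+1})$,
so the right-hand side equals that of \eqref{plus}. Hence
$K^-_mJ_\ld=J_{\ld+(1^m)}$.
\end{proof}

\section{Lowering operators}

The method applies equally to the operators
\[
M_m(u)=\sum_{|J|=m}x_J^{-1}\sum_{I\subset J}(-u)^{|I|}A_I\,T_I,
\]
of which $M_m(1)$ is the lowering operator $M^+_m$ of \cite{KN1}.

\begin{theorem}
For every dominant $\ld$ and $0\le m\le n$,
\begin{equation}\label{lower}
M_m(u)P_\ld=\sum_{|J|=m}\psi_{\ld,J^c}
\prod_{j\in J}(1-uq^{\ld_j}t^{n-j})\;P_{\ld-(1^J)},
\end{equation}
the sum being over those $J$ for which $\ld-(1^J)$ is dominant.
\end{theorem}

\begin{proof}
With $G(z)=\prod_j\varphi(zx_j)$, we have
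\[
\sum_{m=0}^nz^{n-m}M_m(u)=G(qz)^{-1}\;e_n^{-1}D(u)\;G(z),
\]
since the coefficient of $(-u)^{|I|}A_IT_I$ on each side is
$e_n^{-1}\prod_{j\notin I}(1+zx_j)$. By \eqref{pieri}, the span $V'_{k,a}$
of the $P_\mu$ with $\mu_k\ge a$ is stable under multiplication by
$\K[x]^W$. As in \eqref{support}, it follows that
$M_m(u)P_\ld\in V'_{k,\ld_k-1}$ and $M_m(u_k)P_\ld\in V'_{k,\ld_k}$.
If $P_\mu$ occurs in $M_m(u)P_\ld$ with coefficient $\kappa_\mu\neq0$, and
$J=\{k:\mu_k=\ld_k-1\}$, we get
$m=|\ld|-|\mu|\le|J|\le\deg\kappa_\mu\le m$. Hence $\mu=\ld-(1^J)$ and
$\kappa_\mu(u)=\kappa_\mu(0)\prod_{j\in J}(1-u/u_j)$. The constants are read
off from $M_m(0)=e_n^{-1}e_{n-m}$.
\end{proof}

Let $\ld$ be a partition with $\ell(\ld)\le m$, and put $u=1$ in
\eqref{lower}. If $\ld-(1^J)$ is dominant and has a negative part, then
$n\in J$ and $\ld_n=0$, so that term vanishes. Consequently $M^+_mP_\ld=0$
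when $\ell(\ld)<m$, while for $\ell(\ld)=m$
\[
M^+_mP_\ld=\psi_{\ld,[m+1,n]}\prod_{i=1}^m(1-q^{\ld_i}t^{n-i})\,
P_{\ld-(1^m)}.
\]
This is the lowering property of $M^+_m$ in \cite{KN1}, Theorem 5.1, with
the constant expressed by a single Pieri coefficient.

\end{document}
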